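\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A contraction proof for steady Euler flows with contact
discontinuities in infinitely long nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

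\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Deng, and You on planar
subsonic Euler flows with a contact discontinuity in an infinite nozzle.
In Lagrangian coordinates, a projection onto a convex set of subsonic
states turns the problem into an equation
$\Delta\phi=\dv\bG(y_2,\nabla\phi)$ in which $\bG$ is a contraction.
Banach's fixed-point theorem solves this equation for all wall amplitudes,
with Lipschitz dependence on the walls. This one estimate yields
uniqueness, the interval of existence, the degeneration at its endpoints,
the upstream limit, and the H\"older continuity of the flow in each layer.
Linear Schauder theory is needed only afterwards, to obtain the stated
smoothness.
\end{abstract}

\section{Introduction}\label{Sec:intro}

We consider a polytropic gas moving steadily and subsonically, in two
layers, through an infinitely long planar nozzle. The layers meet along a
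contact discontinuity. This is a streamline, not known in advance, whose
two sides carry the same pressure but possibly different speeds and
entropies. The incoming state is given, and one asks how far the walls can
be deformed before the subsonic flow breaks down.

Smooth rotational flows in such nozzles were constructed by Xie and
Xin~\cite{XX} and by Chen, Deng, and Xiang~\cite{CDX} for nearly uniform
incoming states, and by Du, Xie, and Xin~\cite{DXX} under a convexity
hypothesis. Bae~\cite{Bae} and Bae and Park~\cite{BP} obtained contact
discontinuities near piecewise constant states. Chen, Huang, Wang, and
Xiang~\cite{CHWX} allowed large jumps subject to monotonicity and sign
conditions.

Chen, Deng, and You~\cite{CDY} recently treated arbitrary piecewise
$C^{1,\alpha}$ subsonic data; a related problem with an airfoil is studied
in~\cite{CYZ}. The proof in~\cite{CDY}, which is the only one we know, has
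three parts. Local existence comes from $C^{2,\alpha}$ estimates on
truncated strips, an exhaustion, and the Schauder--Tychonoff theorem.
Uniqueness and the upstream limit come from two energy arguments.
Continuation comes from a second $C^{2,\alpha}$ estimate, built from a
characteristic decomposition, interior and boundary De Giorgi--Nash theory,
and a Morrey growth argument at the walls.

In this paper, we prove the main theorem of~\cite{CDY} in full, with one
application of the contraction principle in place of these three parts.

We first recall the problem. For $\gamma>1$, the velocity $\bu=(u_1,u_2)$,
the pressure $p>0$, and the density $\rho>0$ obey
\begin{equation}\label{Equ:euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad
\dv(\rho\bu B)=0.
\end{equation}
The Bernoulli function, entropy function, sound speed, and Mach number are
\[
B=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
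S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad
c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac{|\bu|}{c}.
\]
Fix $\alpha\in(0,1)$. Membership in a H\"older space always includes
finiteness of the global norm. Let $W^\pm\in C^{2,\alpha}(\R)$ tend to $0$
at $-\infty$. The nozzle of amplitude $\zeta\in\R$ is
\[
\N_\zeta=\{h^-_\zeta(x_1)<x_2<h^+_\zeta(x_1)\},\qquad
h_\zeta^\pm=\pm1+\zeta W^\pm .
\]
The incoming state is $\U_\ell=(u_\ell,0,p_0,\rho_\ell)$. Here $p_0>0$ is
constant, and the functions $u_\ell,\rho_\ell$ of $x_2$ are $C^{1,\alpha}$
on each of $[-1,x_2^*]$ and $[x_2^*,1]$, where $|x_2^*|<1$. They satisfy
\begin{equation}\label{Cond:inlet}
\inf u_\ell>0,\qquad \inf\rho_\ell>0,\qquad \sup M_\ell<1,\qquad
\text{where }M_\ell=u_\ell\sqrt{\rho_\ell/(\gamma p_0)} .
\end{equation}

\begin{problem}\label{Problem:physical}
Find $\omega^*\in C^{2,\alpha}(\R)$, with $h_\zeta^-<\omega^*<h_\zeta^+$
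and $\omega^*(-\infty)=x_2^*$, and a flow $\U=(\bu,p,\rho)$ that is
$C^{1,\alpha}$ up to the boundary in each layer
$\N_\zeta^\pm=\N_\zeta\cap\{\pm(x_2-\omega^*(x_1))>0\}$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \eqref{Equ:euler} holds weakly in $\N_\zeta$, the velocity is tangent
to the walls and to both sides of the curve $x_2=\omega^*(x_1)$, and $p$ is
continuous across this curve;
\item $d_{\rm s}:=1-\sup M>0$ and $d_{\rm m}:=\inf\rho u_1>0$, the extrema
being taken over $\N_\zeta^+\cup\N_\zeta^-$;
\item $\U(x_1,x_2)\to\U_\ell(x_2)$ as $x_1\to-\infty$, whenever $|x_2|<1$
and $x_2\ne x_2^*$.
\end{enumerate}
\end{problem}

\begin{theorem}[Chen--Deng--You]\label{Thm:main}
There are $-\infty\leqslant\zeta^-<0<\zeta^+\leqslant+\infty$ such that
Problem~\ref{Problem:physical} has exactly one solution for every
$\zeta\in(\zeta^-,\zeta^+)$. At a finite endpoint $\zeta_*$ of this
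interval the problem has no solution, and
\begin{equation}\label{Est:blowup}
\min\{d_{\rm s}(\zeta),d_{\rm m}(\zeta)\}\to0
\qquad\text{as }\zeta\to\zeta_*,\quad \zeta\in(\zeta^-,\zeta^+).
\end{equation}
\end{theorem}

The unknown in the proof is the height $\phi(y_1,y_2)$ of the streamline
labelled $y_2$. The conditions $M\leqslant1-\eps$ and
$\rho u_1\geqslant\eps$ say that $\nabla\phi$ lies in a compact convex set.
Projecting onto this set gives a truncated equation, which is solved by
contraction in a weighted $W^{1,q}$ space with $q>2$. The solution depends
in a Lipschitz manner on the walls, and we use this fact three times.
Comparison with a \emph{translate} of the nozzle shows that the flow slope
and the pressure are in $W^{1,q}$, hence H\"older continuous. Comparison
with a \emph{nearby amplitude} gives local existence
and~\eqref{Est:blowup}. Comparison with the \emph{straight nozzle} gives
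the upstream limit. The data are never differentiated in $y_2$ in these
steps, so the contact curve needs no separate treatment.

Several ingredients are borrowed. The Lagrangian reduction goes back to
\cite{SXChen,CCF,Bae}. From~\cite{CDY} we take the weak formulation across
the contact line, the convexity of the subsonic region (used there for
uniqueness), the recovery of $\nabla\phi$ from the slope and the pressure,
and the final Schauder bootstrap. Subsonic truncation is classical
\cite{Shiffman,XX}. Solving a monotone equation by contraction is due to
Zarantonello~\cite{Zar}. Passing to an exponent $q>2$ by interpolation is
the method of Meyers~\cite{Meyers}, applied to nonlinear equations by
Gr\"oger~\cite{Groger}. Conjugation by an exponential weight and
difference quotients are standard. Our contribution is the choice of
truncation and the deduction of the theorem from the one resulting
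estimate.

Besides Sobolev inequalities and the Riesz--Thorin theorem, we quote two
linear results. One is the Calder\'on--Zygmund inequality for the
Laplacian. The other is the piecewise $C^{1,\alpha}$ Schauder estimate,
which is also quoted in~\cite{CDY}. Here it plays no part in the
construction or continuation of $\phi$. No result of~\cite{CDY} is assumed.

Section~\ref{Sec:reduction} derives the elliptic problem, and
Section~\ref{Sec:elliptic} solves it. Section~\ref{Sec:return} transfers
the result to the nozzle and proves Theorem~\ref{Thm:main}.

\section{Lagrangian coordinates and the elliptic problem}
\label{Sec:reduction}

In this section $(\U,\omega^*)$ is a solution of
Problem~\ref{Problem:physical}. We show that it is determined by a solution
of a scalar Dirichlet problem in a strip.

\subsection{The change of coordinates}

Define
\[
\psi(\x)=\int_{\omega^*(x_1)}^{x_2}(\rho u_1)(x_1,t)\,\dif t,\qquad
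\psi_\ell(x_2)=\int_{x_2^*}^{x_2}(\rho_\ell u_\ell)(t)\,\dif t,\qquad
m^\pm=\pm\psi_\ell(\pm1).
\]
Conservation of mass and tangency on the contact curve give
\begin{equation}\label{Equ:stream}
\nabla\psi=(-\rho u_2,\rho u_1),
\end{equation}
so $\psi$ is constant on each wall. By dominated convergence,
$\psi\to\psi_\ell$ as $x_1\to-\infty$, and the two constants are
$\pm m^\pm$. As $\psi_{x_2}\geqslant d_{\rm m}$, the map
$\x\mapsto\y=(x_1,\psi(\x))$ is a bijection of $\N_\zeta$ onto
$\N=\R\times(-m^-,m^+)$. We write
\[
\N^\pm=\N\cap\{\pm y_2>0\},\qquad \Gamma^\pm=\{y_2=\pm m^\pm\},\qquad
\Gamma^*=\{y_2=0\}.
\]
The inverse map is $\y\mapsto(y_1,\phi(\y))$, where $\phi$ is Lipschitz and
\begin{equation}\label{Equ:gradphi}
\nabla\phi=\Big(\frac{u_2}{u_1},\frac1{\rho u_1}\Big),\qquad
\phi=h_\zeta^\pm\ \text{ on }\Gamma^\pm,\qquad
\phi=\omega^*\ \text{ on }\Gamma^*.
\end{equation}
Moreover, $\phi(\y)\to\phi_\ell(y_2)$ as $y_1\to-\infty$, where
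$\phi_\ell=\psi_\ell^{-1}$.

\begin{lemma}\label{Lm:equivalence}
For any $C^1$ field $(\bu,p,\rho)$ with $u_1,p,\rho>0$ and with a function
$\psi$ satisfying \eqref{Equ:stream}, system \eqref{Equ:euler} is
equivalent, in the coordinates $\y=(x_1,\psi)$, to
\begin{equation}\label{Equ:lagrange}
B_{y_1}=0,\qquad S_{y_1}=0,\qquad (u_2)_{y_1}+p_{y_2}=0.
\end{equation}
\end{lemma}

\begin{proof}
The mass equation follows from \eqref{Equ:stream}. We have
$\bu\cdot\nabla_{\x}=u_1\partial_{y_1}$ and
$\partial_{x_2}=\rho u_1\partial_{y_2}$, so the energy equation reads
$B_{y_1}=0$. The momentum equation says that
$\mathbf R=\rho(\bu\cdot\nabla_{\x})\bu+\nabla_{\x}p$ vanishes. Since
$u_1>0$, this is equivalent to the vanishing of
\[
R_2=\rho u_1\big((u_2)_{y_1}+p_{y_2}\big)\quad\text{and}\quad
\bu\cdot\mathbf R
=\rho u_1\big(B_{y_1}-\gamma^{-1}\rho^{\gamma-1}S_{y_1}\big).\qedhere
\]
\end{proof}

Thus $S$ and $B$ depend only on $y_2$. For $y_2\ne0$ and $y_1$ very
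negative, the points $(y_1,\phi(\y))$ and $(y_1,\phi_\ell(y_2))$ lie in the
same layer, where $\nabla\U$ is bounded. Letting $y_1\to-\infty$, we see
that $S(y_2)$ and $B(y_2)$ are the entropy and Bernoulli functions of
$\U_\ell(\phi_\ell(y_2))$. They are therefore fixed by the data. They are
positive and $C^{1,\alpha}$ on each of $[-m^-,0]$ and $[0,m^+]$.

\subsection{Subsonic states}

For a state with $u_1>0$, put $\bxi=(u_2/u_1,1/(\rho u_1))$ and
$\Theta=1+\frac{\gamma-1}2M^2$. Then $B=S\rho^{\gamma-1}\Theta$ and
$c^2=(\gamma-1)B/\Theta$. Hence
\begin{equation}\label{Equ:mach}
\frac{\sqrt{1+\xi_1^2}}{\xi_2}=\rho cM=\kappa J(M),
\end{equation}
where
\[
\kappa=\sqrt{(\gamma-1)B}\,\Big(\frac BS\Big)^{\frac1{\gamma-1}},\qquad
J(M)=M\Theta^{-\frac{\gamma+1}{2(\gamma-1)}}.
\]
Since $J'/J=(1-M^2)/(M\Theta)>0$ on $(0,1)$, equation \eqref{Equ:mach}
determines $M\in(0,1)$ as a smooth function on the open set
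\[
\mathcal D=\Big\{(S,B,\bxi):\ S,B>0,\quad
\sqrt{1+\xi_1^2}<\kappa J(1)\,\xi_2\Big\}.
\]
The subsonic states with $u_1>0$ are thus parametrized by $\mathcal D$,
smoothly and bijectively, through
\begin{equation}\label{Equ:recovery}
\rho=\Big(\frac{B}{S\Theta}\Big)^{\frac1{\gamma-1}},\qquad
\bu=\frac{(1,\xi_1)}{\rho\xi_2},\qquad
p=\frac{\gamma-1}{\gamma}S\rho^\gamma .
\end{equation}
Let $\bA=(u_2,p)$, regarded as a function on $\mathcal D$.

\begin{lemma}\label{Lm:elliptic}
The matrix $\mathrm D_{\bxi}\bA$ is symmetric and positive definite on
$\mathcal D$.
\end{lemma}

\begin{proof}
For fixed $S,B$ we have $\dif p=c^2\dif\rho$ and
$u_1\dif u_1+u_2\dif u_2+\dif p/\rho=0$. The latter relation says
$\dif u_1=-\bxi\cdot\dif\bA$. Differentiating $u_1\bxi=(u_2,1/\rho)$, we get
\[
u_1\,\dif\bxi=P\,\dif\bA,\qquad
P=\begin{pmatrix}1+\xi_1^2&\xi_1\xi_2\\
\xi_1\xi_2&\xi_2^2-(\rho c)^{-2}\end{pmatrix}.
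\]
By \eqref{Equ:mach}, $\det P=\xi_2^2(1-M^2)>0$. So $P$ is positive
definite, and $\mathrm D_{\bxi}\bA=u_1P^{-1}$.
\end{proof}

\subsection{The problem in the strip}

From now on $S=S(y_2)$ and $B=B(y_2)$, and we write $\kappa(y_2)$ and
$\bA(y_2,\bxi)$. Let
$\eps_0=\min\{1-\sup M_\ell,\ \inf\rho_\ell u_\ell\}$, which is positive by
\eqref{Cond:inlet}. For $0<\eps\leqslant\eps_0$, the states with
$M\leqslant1-\eps$ and $\rho u_1\geqslant\eps$ correspond exactly to
\[
K_\eps(y_2)=\Big\{\bxi\in\R^2:\
\frac{\sqrt{1+\xi_1^2}}{\kappa(y_2)J(1-\eps)}
\leqslant\xi_2\leqslant\frac1\eps\Big\}.
\]
This set is compact and convex, and it contains $\nabla\phi_\ell(y_2)$. The
triples $(S(y_2),B(y_2),\bxi)$ with $\bxi\in K_\eps(y_2)$ stay in a compact
subset of $\mathcal D$, near which $M$ and $\rho u_1$ are uniformly
continuous. So there is $r>0$, independent of $y_2$, such that
\begin{equation}\label{Est:room}
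K_{\eps/2}(y_2)\ \text{ contains the $r$-neighborhood of }\ K_\eps(y_2).
\end{equation}

By \eqref{Equ:gradphi}, the last equation in \eqref{Equ:lagrange}, and the
continuity of $p$ across $\Gamma^*$, the function $\phi$ solves the
following problem.

\begin{problem}\label{Problem:elliptic}
Find a Lipschitz function $\phi$ on $\overline\N$ such that
$\nabla\phi(\y)\in K_\eps(y_2)$ a.e.\ for some $\eps\in(0,\eps_0]$, and
\begin{equation}\label{Equ:elliptic}
\dv\bA(y_2,\nabla\phi)=0\ \text{ weakly in }\N,\qquad
\phi=h_\zeta^\pm\ \text{ on }\Gamma^\pm .
\end{equation}
\end{problem}

We call such a function an \emph{$\eps$-solution}. An $\eps$-solution is
also an $\eps'$-solution for $0<\eps'<\eps$.

\section{Solution of the elliptic problem}\label{Sec:elliptic}

Let $\Z_\eps$ be the set of amplitudes $\zeta$ admitting an
$\eps$-solution, and let $\Z=\bigcup_{0<\eps\leqslant\eps_0}\Z_\eps$. Since
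$\bA(y_2,\nabla\phi_\ell)=(0,p_0)$, the function $\phi_\ell$ is an
$\eps_0$-solution for $\zeta=0$. Put $Q_s=\N\cap\{|y_1-s|<1\}$. We write
$\|\cdot\|_{k,\tau;\N^\pm}$ for the sum of the $C^{k,\tau}$ norms on $\N^+$
and $\N^-$, and call a function \emph{piecewise} $C^{k,\tau}$ if this sum
is finite.

\begin{theorem}\label{Thm:elliptic}
Problem~\ref{Problem:elliptic} has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\zeta\in\R$ there is at most one solution.
\item Each $\Z_\eps$ is closed, and $\Z$ is open.
\item Every solution satisfies
$\|\nabla\phi-\nabla\phi_\ell\|_{L^\infty(Q_s)}\to0$ as $s\to-\infty$.
\item Every $\eps$-solution is piecewise $C^{2,\alpha}$. Its norm is
bounded in terms of $\eps$, a bound for $|\zeta|$, and the data.
\end{enumerate}
\end{theorem}

We first estimate the Laplacian and then solve a truncated equation. Parts
(a)--(c) are proved in Section~\ref{Sec:continuation}, and part (d) in
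Section~\ref{Sec:regularity}.

\subsection{A weighted estimate for the Laplacian}

Given $q>2$ and $\mu>0$, set
\[
\sigma_s(\y)=e^{-\mu|y_1-s|},\qquad
\|f\|_{(s)}=\|\sigma_sf\|_{L^q(\N)},\qquad
X=\{v:\ \sigma_0v\in W^{1,q}_0(\N)\}.
\]
Vectors are measured in the Euclidean norm. Replacing $\sigma_0$ by
$\sigma_s$ does not change $X$, so $X$ is invariant under horizontal
translations. By Poincar\'e's inequality on vertical segments, each
$\|\nabla v\|_{(s)}$ is a complete norm on $X$. Every Lipschitz function
vanishing on $\Gamma^\pm$ belongs to $X$.

\begin{lemma}\label{Lm:laplace}
For every $L>1$ there are $q>2$ and $\mu>0$ with the following property.
If $\|\bF\|_{(0)}<\infty$, then $\Delta v=\dv\bF$ has a unique solution
$v\in X$, and
\[
\|\nabla v\|_{(s)}\leqslant L\|\bF\|_{(s)}\qquad\text{for all }s\in\R .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The unweighted estimate.}
For $\bF\in L^2(\N)$, let $v\in H^1_0(\N)$ be the variational solution. The
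map $T\bF=\nabla v$ is an orthogonal projection, so it has norm $1$ on
$L^2$. We check that it is bounded on $L^4$.

Let $\bF\in C_c^\infty(\N)$, and reflect $v$ oddly across the walls.
Locally, $v$ differs by a harmonic function from the divergence of a
Newtonian potential of the reflected field. The Calder\'on--Zygmund
inequality \cite[Theorem~9.9]{GT} therefore bounds
$\|\nabla v\|_{L^4(Q_s)}$ by the $L^4$ norms of $\bF$ and $v$ on
$\N\cap\{|y_1-s|<2\}$. Summing fourth powers over $s\in\mathbb Z$ gives
\[
\|\nabla v\|_{L^4}\leqslant C\big(\|\bF\|_{L^4}+\|v\|_{L^4}\big).
\]
By Sobolev's inequality $v\in L^t$ for $2\leqslant t<\infty$, so
$v^3\in H^1_0$. Testing with $v^3$ gives
$\|v\nabla v\|_{L^2}\leqslant\|v\bF\|_{L^2}$. By Poincar\'e's inequality
for $v^2$,
\[
\|v\|_{L^4}^2\leqslant C\|v\nabla v\|_{L^2}
\leqslant C\|v\|_{L^4}\|\bF\|_{L^4}.
\]
Thus $T$ is bounded on $L^4$. By the Riesz--Thorin theorem, its norm on
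$L^q$ is at most $C^{2-4/q}$ for $2<q<4$. Fix such a $q$ with
$C^{2-4/q}<L$.

By Poincar\'e's inequality, every element of $W^{-1,q}(\N)$ is the
divergence of an $L^q$ field. Hence, by density,
$\Delta:W^{1,q}_0\to W^{-1,q}$ is onto. Testing with $|v|^{q-2}v$ shows
that it is injective. So it is an isomorphism, and
$T=\nabla\Delta^{-1}\dv$.

\medskip\noindent\textbf{Step 2. The weight.}
Let $\mathbf b=\nabla\sigma_s/\sigma_s$, so that $|\mathbf b|=\mu$ a.e. Put
$Dz=\nabla z-\mathbf bz$ and $D'\bF=\dv\bF-\mathbf b\cdot\bF$. Then
$\sigma_s\nabla v=D(\sigma_sv)$, and $\Delta v=\dv\bF$ is equivalent to
\[
D'D(\sigma_sv)=D'(\sigma_s\bF).
\]
The operators $D:W^{1,q}_0\to L^q$ and $D':L^q\to W^{-1,q}$ differ from
$\nabla$ and $\dv$ by $O(\mu)$ in norm, uniformly in $s$. For small $\mu$,
therefore, $D'D$ is invertible and $D(D'D)^{-1}D'=T+O(\mu)$ has norm at
most $L$ on $L^q$. This operator sends $\sigma_s\bF$ to $\sigma_s\nabla v$.
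\end{proof}

\subsection{Truncation and fixed-point argument}\label{Sec:truncation}

Fix $\eps\in(0,\eps_0]$. By Lemma~\ref{Lm:elliptic} and compactness, there
are $0<\lambda<\Lambda$ such that the eigenvalues of
$\mathrm D_{\bxi}\bA(y_2,\bxi)$ lie in $[\lambda,\Lambda]$ whenever
$\bxi\in K_\eps(y_2)$. Let $\Pi=\Pi_{y_2}$ be the nearest-point projection
of $\R^2$ onto $K_\eps(y_2)$, and define
\[
\bG(y_2,\bxi)=\Pi\bxi-\Lambda^{-1}\bA(y_2,\Pi\bxi),\qquad \bxi\in\R^2 .
\]
This function is bounded. It is continuous for $y_2\ne0$, because
$K_\eps(y_2)$ varies continuously with $\kappa(y_2)$. On the convex set
$K_\eps(y_2)$, the symmetric matrix $I-\Lambda^{-1}\mathrm D_{\bxi}\bA$ has
norm at most $\theta:=1-\lambda/\Lambda<1$. Since $\Pi$ does not increase
distances,
\begin{equation}\label{Est:contraction}
|\bG(y_2,\bxi)-\bG(y_2,\bxi')|\leqslant\theta|\bxi-\bxi'|
\qquad\text{for all }\bxi,\bxi'\in\R^2 .
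\end{equation}
Also,
\begin{equation}\label{Equ:agree}
\bxi-\bG(y_2,\bxi)=\Lambda^{-1}\bA(y_2,\bxi)
\qquad\text{for }\bxi\in K_\eps(y_2).
\end{equation}
Choose $L>1$ with $L\theta<1$, and take $q$ and $\mu$ from
Lemma~\ref{Lm:laplace}. Constants $C$ below may depend on $\eps$ and the
data, but never on $s$.

\begin{proposition}\label{Pr:contraction}
For every Lipschitz function $f$ on $\overline\N$, the problem
\begin{equation}\label{Equ:truncated}
\Delta\phi=\dv\bG(y_2,\nabla\phi)\ \text{ in }\N,\qquad \phi-f\in X,
\end{equation}
has a unique solution. If $\tilde\phi$ is the solution for $\tilde f$, then
\begin{equation}\label{Est:main}
\|\nabla\phi-\nabla\tilde\phi\|_{(s)}
\leqslant C\|\nabla f-\nabla\tilde f\|_{(s)}\qquad\text{for all }s\in\R .
\end{equation}
\end{proposition}

\begin{proof}
For $v\in X$, let $z=\mathcal F_f(v)\in X$ solve
$\Delta z=\dv\big(\bG(y_2,\nabla f+\nabla v)-\nabla f\big)$. Then $f+v$
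solves \eqref{Equ:truncated} exactly when $\mathcal F_f(v)=v$. By
Lemma~\ref{Lm:laplace} and \eqref{Est:contraction},
\[
\|\nabla\mathcal F_f(v)-\nabla\mathcal F_{\tilde f}(\tilde v)\|_{(s)}
\leqslant L\theta\|\nabla v-\nabla\tilde v\|_{(s)}
+2L\|\nabla f-\nabla\tilde f\|_{(s)} .
\]
With $\tilde f=f$, this shows that $\mathcal F_f$ is a contraction. Applied
to the two fixed points, it gives \eqref{Est:main}.
\end{proof}

Let $g$ be the function that is affine in $y_2$ and equals $W^\pm$ on
$\Gamma^\pm$. For every $\zeta\in\R$, let $\phi_\zeta$ solve
\eqref{Equ:truncated} with $f=\phi_\ell+\zeta g$. This $f$ equals
$h_\zeta^\pm$ on $\Gamma^\pm$. By \eqref{Equ:agree} and the uniqueness just
proved,
\begin{equation}\label{Equ:criterion}
\phi\text{ is an $\eps$-solution for }\zeta
\quad\Longleftrightarrow\quad
\phi=\phi_\zeta\ \text{ and }\ \nabla\phi_\zeta\in K_\eps(y_2)\text{ a.e.}
\end{equation}
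In particular, $\phi_0=\phi_\ell$.

\subsection{Uniform estimates for the gradient}

To use \eqref{Equ:criterion}, we need a pointwise form of \eqref{Est:main}.
The gradient of $\phi_\zeta$ may jump across $\Gamma^*$, so we work with
\[
\bV_\zeta=\big(\partial_{y_1}\phi_\zeta,\
\partial_{y_2}\phi_\zeta-G_2(y_2,\nabla\phi_\zeta)\big).
\]
Where the truncation is inactive, $\bV_\zeta=(u_2/u_1,\,p/\Lambda)$ by
\eqref{Equ:agree}.

\begin{proposition}\label{Pr:uniform}
Let $\beta=1-2/q$ and $R>0$. For $|\zeta|,|\zeta'|\leqslant R$ and
$s\in\R$,
\begin{align}
\|\bV_\zeta\|_{W^{1,q}(Q_s)}&\leqslant C_R,\label{Est:V}\\
\|\nabla\phi_\zeta-\nabla\phi_{\zeta'}\|_{L^\infty(Q_s)}
&\leqslant C_R\big(|\zeta-\zeta'|\,\|\nabla g\|_{(s)}\big)^\beta .
\label{Est:sup}
\end{align}
\end{proposition}

\begin{proof}
Since $\nabla g$ is bounded, $\|\nabla g\|_{(s)}\leqslant C$. Comparing
$\phi_\zeta$ with $\phi_0$ in \eqref{Est:main} gives
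$\|\bV_\zeta\|_{(s)}\leqslant C_R$.

Since $\bG$ does not depend on $y_1$, the translate $\phi_\zeta(y_1+h,y_2)$
solves \eqref{Equ:truncated} with $f=\phi_\ell+\zeta g(y_1+h,y_2)$. As
$\partial_{y_1}\nabla g$ is bounded, \eqref{Est:main} gives
\[
\|\nabla\phi_\zeta(\cdot+h,\cdot)-\nabla\phi_\zeta\|_{(s)}
\leqslant C_R|h| .
\]
By \eqref{Est:contraction}, the same bound holds for
$\bG(y_2,\nabla\phi_\zeta)$. Hence both $\nabla\phi_\zeta$ and
$\bG(y_2,\nabla\phi_\zeta)$ have weak $y_1$-derivatives of norm at most
$C_R$ in $L^q(Q_s)$. This controls $\partial_{y_1}\bV_\zeta$. It also
controls $\partial_{y_2}\bV_\zeta$, because the symmetry of mixed
derivatives and \eqref{Equ:truncated} give
\[
\partial_{y_2}\bV_\zeta=\partial_{y_1}\big(\partial_{y_2}\phi_\zeta,\
G_1(y_2,\nabla\phi_\zeta)-\partial_{y_1}\phi_\zeta\big)
\]
as distributions on the whole strip. This proves \eqref{Est:V}.

Now put $\mathbf Y=\bV_\zeta-\bV_{\zeta'}$. By \eqref{Est:contraction},
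almost everywhere
\[
(1-\theta)|\nabla\phi_\zeta-\nabla\phi_{\zeta'}|\leqslant|\mathbf Y|
\leqslant2|\nabla\phi_\zeta-\nabla\phi_{\zeta'}| .
\]
The upper bound and \eqref{Est:main} give
$\|\mathbf Y\|_{L^q(Q_s)}\leqslant C|\zeta-\zeta'|\,\|\nabla g\|_{(s)}$.
Since $q>2$, the Gagliardo--Nirenberg inequality \cite[Theorem~5.8]{AF}
gives
\[
\|\mathbf Y\|_{L^\infty(Q_s)}\leqslant
C\|\mathbf Y\|_{L^q(Q_s)}^{\beta}\|\mathbf Y\|_{W^{1,q}(Q_s)}^{1-\beta}.
\]
The lower bound and \eqref{Est:V} now yield \eqref{Est:sup}.
\end{proof}

\subsection{Uniqueness, continuation, and the upstream limit}
\label{Sec:continuation}

\begin{proof}[Proof of Theorem~\ref{Thm:elliptic}\,\textup{(a)--(c)}]
(a) Two solutions are $\eps$-solutions for a common $\eps$. By
\eqref{Equ:criterion}, both equal $\phi_\zeta$.

(b) By \eqref{Est:sup}, the map $\zeta\mapsto\nabla\phi_\zeta$ is
continuous from $\R$ to $L^\infty(\N)$. The sets $K_\eps(y_2)$ are closed,
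so $\Z_\eps$ is closed by \eqref{Equ:criterion}. Next let
$\zeta\in\Z_\eps$, and carry out the construction of
Section~\ref{Sec:truncation} with $\eps/2$ in place of $\eps$. By
\eqref{Equ:criterion}, the resulting $\phi_\zeta$ is the given
$\eps$-solution. By continuity and \eqref{Est:room},
$\nabla\phi_{\zeta'}\in K_{\eps/2}(y_2)$ a.e.\ for all $\zeta'$ near
$\zeta$. These $\zeta'$ belong to $\Z_{\eps/2}$, so $\Z$ is open.

(c) Since $W^\pm\to0$ at $-\infty$ and $(W^\pm)''$ is bounded, also
$(W^\pm)'\to0$ there. By dominated convergence, $\|\nabla g\|_{(s)}\to0$ as
$s\to-\infty$. Now take $\zeta'=0$ in \eqref{Est:sup}.
\end{proof}

\subsection{Piecewise regularity}\label{Sec:regularity}

We quote the linear Schauder estimate in the following form.

\begin{lemma}\label{Lm:schauder}
Let $0<\tau<1$, and let $a$ be a symmetric, piecewise $C^{0,\tau}$ matrix
field with $a\geqslant\lambda I$. Let $w$ be bounded and continuous on
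$\overline\N$, with $w\in H^1(Q_s)$ for all $s$. Suppose that
$\dv(a\nabla w)=0$ weakly in $\N$, and that $w=f^\pm\in C^{1,\tau}(\R)$ on
$\Gamma^\pm$. Then
\[
\|w\|_{1,\tau;\N^\pm}\leqslant
C\big(\|w\|_{L^\infty}+\|f^+\|_{C^{1,\tau}}+\|f^-\|_{C^{1,\tau}}\big),
\]
where $C$ depends only on $\tau$, $\lambda$, $m^\pm$, and
$\|a\|_{0,\tau;\N^\pm}$.
\end{lemma}

The statement is local, on balls of a fixed radius. In the interior and at
the walls it is \cite[Corollary~8.36 and the remark after it]{GT}. At
$\Gamma^*$ it is \cite[Theorem~1.1]{Zhuge} with $k=1$, a flat interface,
and no source terms; see also~\cite{Dong,CD}.

\begin{proof}[Proof of Theorem~\ref{Thm:elliptic}\,\textup{(d)}]
Let $\phi=\phi_\zeta$ be an $\eps$-solution. Put $w=\phi_{y_1}$,
$(u_2,p)=\bA(y_2,\nabla\phi)$, and
$a=\mathrm D_{\bxi}\bA(y_2,\nabla\phi)$. Then $\bV_\zeta=(w,p/\Lambda)$. By
\eqref{Est:V} and the embedding $W^{1,q}(Q_s)\subset C^{0,\beta}$, both $w$
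and $p$ belong to $C^{0,\beta}(\overline\N)$. In particular,
$w=\zeta(W^\pm)'$ on $\Gamma^\pm$. The chain rule on almost every
horizontal line gives $\partial_{y_1}(u_2,p)=a\nabla w$. By
\eqref{Equ:elliptic}, this means
\begin{equation}\label{Equ:wp}
(-p_{y_2},\,p_{y_1})=a\nabla w,\qquad\text{and hence}\qquad
\dv(a\nabla w)=0\ \text{ in }\N .
\end{equation}
By Bernoulli's law,
\begin{equation}\label{Equ:normal}
\phi_{y_2}=\frac{\sqrt{1+w^2}}{\rho\sqrt{2(B-S\rho^{\gamma-1})}},\qquad
\rho=\Big(\frac{\gamma p}{(\gamma-1)S}\Big)^{1/\gamma}.
\end{equation}
Thus $\nabla\phi$ and $a$ are smooth functions of $(S,B,w,p)$, whose values
stay in a compact set on which the denominators are positive.

Take $\tau=\min\{\alpha,\beta\}$. Then $a$ is piecewise $C^{0,\tau}$. By
Lemma~\ref{Lm:schauder}, $w$ is piecewise $C^{1,\tau}$. So is $p$, by
\eqref{Equ:wp}, and so are $\nabla\phi$ and $a$, by \eqref{Equ:normal}. In
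particular, $a$ is piecewise $C^{0,\alpha}$. Repeating the argument with
$\tau=\alpha$ shows that $\nabla\phi$ is piecewise $C^{1,\alpha}$. Finally,
$h_\zeta^-\leqslant\phi\leqslant h_\zeta^+$ because $\phi_{y_2}>0$. All the
bounds depend only on $\eps$, $R$, and the data when $|\zeta|\leqslant R$.
\end{proof}

\section{Recovery of the physical flow}\label{Sec:return}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Section~\ref{Sec:reduction}, a solution of
Problem~\ref{Problem:physical} gives a solution $\phi$ of
Problem~\ref{Problem:elliptic}, and is determined by it through
\eqref{Equ:gradphi} and \eqref{Equ:recovery}. By
Theorem~\ref{Thm:elliptic}(a), Problem~\ref{Problem:physical} therefore has
at most one solution, and it has none if $\zeta\notin\Z$.

Conversely, let $\zeta\in\Z$, with solution $\phi$. It is piecewise
$C^{2,\alpha}$, and $\phi_{y_2}$ lies between two positive constants. Hence
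$\omega^*=\phi(\cdot,0)$ belongs to $C^{2,\alpha}(\R)$ and lies strictly
between the walls. The map $\y\mapsto(y_1,\phi(\y))$ is bi-Lipschitz from
$\N$ onto $\N_\zeta$, and restricts to $C^{2,\alpha}$ diffeomorphisms of
$\N^\pm$ onto $\N_\zeta^\pm$. Denote its inverse by $(x_1,\psi(\x))$.
Define $\U$ by \eqref{Equ:recovery} with $\bxi=\nabla\phi$, and regard it
as a function of $\x$. It is $C^{1,\alpha}$ up to the boundary in each
layer, and it satisfies \eqref{Equ:stream}. We check the three conditions
of Problem~\ref{Problem:physical}.

By \eqref{Equ:elliptic} and Lemma~\ref{Lm:equivalence}, the Euler system
holds in each layer. The walls and the contact curve are level curves of
$\psi$, so $\bu$ is tangent to them. The normal fluxes of mass, momentum,
and energy on the contact curve are therefore $0$, $p\mathbf n$, and $0$,
where $\mathbf n$ is its unit normal. They do not jump, since $p$ is
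continuous by Section~\ref{Sec:regularity}. This proves~(i).

Condition (ii) follows from the definition of $K_\eps$. More precisely,
for $\zeta\in\Z$ and $0<\eps\leqslant\eps_0$,
\begin{equation}\label{Equ:level}
\zeta\in\Z_\eps\quad\Longleftrightarrow\quad
\min\{d_{\rm s}(\zeta),d_{\rm m}(\zeta)\}\geqslant\eps .
\end{equation}

By Theorem~\ref{Thm:elliptic}(c) and integration from $\Gamma^-$, we have
$\phi(y_1,\cdot)\to\phi_\ell$ uniformly as $y_1\to-\infty$. Hence
$\omega^*(x_1)\to x_2^*$ and $\phi_\ell(\psi(\x))\to x_2$ as
$x_1\to-\infty$. Part (c) and \eqref{Equ:recovery} also give
$\U(\x)-\U_\ell(\phi_\ell(\psi(\x)))\to0$. As $\U_\ell$ is continuous away
from $x_2^*$, condition (iii) follows.

Thus Problem~\ref{Problem:physical} is solvable exactly for $\zeta\in\Z$,
and the solution is unique. Let $(\zeta^-,\zeta^+)$ be the component of the
open set $\Z$ that contains $0$. A finite endpoint $\zeta_*$ is not in
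$\Z$. So, for each $\eps\in(0,\eps_0]$, it has a neighborhood that misses
the closed set $\Z_\eps$. By \eqref{Equ:level},
$\min\{d_{\rm s}(\zeta),d_{\rm m}(\zeta)\}<\eps$ for every
$\zeta\in(\zeta^-,\zeta^+)$ in this neighborhood. This is
\eqref{Est:blowup}.
\end{proof}

\end{document}
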